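\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IF}{\mathbb F}
\newcommand{\IP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\Pow}{\mathcal P}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\concat}{{}^\frown}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[On piecewise continuity of $G_\delta$-measurable maps]{On piecewise continuity of $G_\delta$-measurable maps between metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

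\subjclass{54C08, 54H05, 03E35, 03E55}
\keywords{$G_\delta$-measurable map, piecewise continuous map, Jayne--Rogers theorem, forcing, strongly compact cardinal}

\begin{abstract}
A map $f:X\to Y$ is {\em $G_\delta$-measurable} if preimages of open sets are $G_\delta$-sets, and {\em piecewise continuous} if $X$ is covered by countably many closed sets on which $f$ is continuous. By the Jayne--Rogers theorem these properties coincide when $X$ is an absolute Souslin-$\mathcal F$ space and $Y$ is metrizable. V.~Vinokurov asked whether they coincide for all maps between metrizable spaces, and consistent counterexamples are known. We prove that a positive answer is consistent relative to a strongly compact cardinal, and that it implies the existence of an inner model with a measurable cardinal. For separable spaces we obtain a positive answer without large cardinals, so in this case the problem is independent of ZFC. This answers a question of T.~Banakh and B.~Bokalo.
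\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the role of definability in the Jayne--Rogers theorem. We show that, consistently, the theorem holds for all metrizable spaces, and that large cardinals are needed for this.

A map $f:X\to Y$ is called {\em $G_\delta$-measurable} if the preimage of each open set is of type $G_\delta$, or equivalently, if the preimage of each closed set is of type $F_\sigma$. For metrizable spaces these maps are also known as first level Borel functions or $\mathbf\Delta^0_2$-functions. The map $f$ is {\em countably continuous} if $X$ has a countable cover by sets on which $f$ is continuous, and {\em piecewise continuous} if these sets can be chosen closed. Piecewise continuous maps are obviously $G_\delta$-measurable. The following converse was proved in \cite{JR}.

\begin{thm}[Jayne--Rogers]
Each $G_\delta$-measurable map from an absolute Souslin-$\mathcal F$ space to a metrizable space is piecewise continuous.
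\end{thm}

This theorem has been sharpened by Solecki \cite{Sol} and extended to regular ranges by Ka\v cena, Motto Ros and Semmes \cite{KMS}. Banakh and Bokalo \cite{BB} proved it for perfectly paracompact hereditarily Baire Preiss--Simon domains, and Medvedev \cite{Med} for first countable perfectly paracompact Souslin-$\mathcal F$ subsets of regular hereditarily Baire spaces. Versions for higher Borel classes appear in \cite{Kih} and \cite{GKN}. All these results assume some completeness or definability of the domain.

Vinokurov \cite{Vino} asked whether every $G_\delta$-measurable map between metrizable spaces is piecewise continuous. Under Martin's Axiom, Banakh and Bokalo \cite[\S9]{BB} found a counterexample between separable spaces. They ended their paper by asking whether it is consistent that all $G_\delta$-measurable real functions on subsets of $\IR$ are countably continuous, or even piecewise continuous. Our first main result answers both parts of this question affirmatively, and also gives a consistent positive answer to Vinokurov's question in full.

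\begin{thm}\label{main1}
\begin{enumerate}
\item There is a ccc forcing extension in which each $G_\delta$-measurable map from a separable metrizable space to a metrizable space is piecewise continuous.
\item If there is a measurable cardinal, then in some ccc extension each $G_\delta$-measurable map from a space of character $<\cc$ to a metrizable space of weight $\le\cc$ is piecewise continuous.
\item If there is a strongly compact cardinal, then in some ccc extension each $G_\delta$-measurable map from a space of character $<\cc$ to any metrizable space is piecewise continuous.
\end{enumerate}
\end{thm}

The second main result shows that neither (2) nor (3) can be obtained from the consistency of ZFC alone.

\begin{thm}\label{main2}
\begin{enumerate}
\item If each $G_\delta$-measurable map from a metrizable space to the discrete space $\w_1$ is countably continuous, then $0^\sharp$ exists.
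\item If each $G_\delta$-measurable map between metrizable spaces is countably continuous, then there is an inner model with a measurable cardinal.
\end{enumerate}
\end{thm}

So Vinokurov's problem has the same known bounds on its consistency strength, a strongly compact cardinal and a measurable one, as those obtained for the normal Moore space problem by Nyikos \cite{Ny} and Fleissner \cite{Fl82}. As a by-product, Fleissner's axiom for non-separable Borel theory \cite{Fl79} implies that $0^\sharp$ exists (Remark~\ref{fleissner}).

Theorem~\ref{main1} rests on a theorem of ZFC proved in Sections~\ref{s2} and \ref{s3}: a map into a metrizable space which stays $G_\delta$-measurable after adding enough generic closed sets is piecewise continuous. Sections~\ref{s4} and \ref{s5} combine this with reflection arguments. Theorem~\ref{main2} is proved in Section~\ref{s6}, and Section~\ref{s7} collects some consequences. The examples of Section~\ref{s8} show that the metrizability of the range and the restriction on the character cannot be dropped.

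Several tools are borrowed. Our poset is a topological relative of the Kumabe--Slaman forcing from \cite{SS}; the join theorem proved there was first applied to decompositions of functions by Kihara \cite{Kih}. The compactness argument of Section~\ref{s2} goes back to Miller \cite{Mil81}, and its abstract form and its behaviour under iteration to Mej\'\i a \cite{Mej} (see also \cite{BCM}). The use of elementary embeddings in Section~\ref{s5} follows the pattern of Dow, Tall and Weiss \cite{DTW}.

\subsection{Terminology and notations}
We follow \cite{En} in topology and \cite{Jech} in set theory. All spaces are $T_0$. By $K$ we denote the Hilbert cube $[0,1]^\w$ with a fixed metric, and by $\pi:2^\w\to K$ a fixed continuous surjection. For sequences of ordinals, $b<^*b'$ means that $b(n)<b'(n)$ for almost all (that is, all but finitely many) $n$.

The ground model is $V$, and $q\le p$ means that $q$ is the stronger condition. In a forcing extension, a space from $V$ keeps its set of points and its old open sets form a base; a metric space keeps its metric. The only exceptions are $2^\w$, $K$, their closed subsets and the map $\pi$, which are reinterpreted as usual. Note that a piecewise continuous map stays piecewise continuous in every extension.

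\section{Some elementary properties of the forcing}\label{s2}

We begin with the poset that is used in all our consistency proofs.

\begin{dfn}
Let $\IF$ be the set of pairs $(U,E)$, where $U\subset 2^\w$ is clopen and $E\subset 2^\w\setminus U$ is finite. We put $(U',E')\le(U,E)$ if $U'\supset U$ and $E'\supset E$. A generic filter $H$ determines the {\em generic closed set}
$$F=2^\w\setminus\bigcup\{U:(U,E)\in H\}.$$
\end{dfn}

A condition $(U,E)$ forces $E\subset F\subset 2^\w\setminus U$. We write $(U,e)$ also when $e$ is a finite tuple, identifying $e$ with the set of its entries.

The poset $\IF$ is $\sigma$-centered. For an ordinal $\alpha$, let $\IP_\alpha$ be the finite support iteration of $\IF$ of length $\alpha$, where $\IF$ is recomputed at each stage. This is a ccc poset. Its conditions are functions $p$ with finite domain $\dom(p)\subset\alpha$ such that $p(\xi)$ is a nice $\IP_\xi$-name for an element of $\IF$. If $H\subset\IP_\alpha$ is generic, then $H_\gamma=H\cap\IP_\gamma$, and $F_\xi$ is the closed set added at stage $\xi$. We use the standard fact that over $V[H_\gamma]$ the rest of the iteration is equivalent to $\IP_{\alpha-\gamma}$ as computed in $V[H_\gamma]$.

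\begin{dfn}
A subset $Q$ of a poset $\IP$ is {\em Fr\'echet-linked} if each dense set $D\subset\IP$ has a finite subset $D_0$ such that every element of $Q$ is compatible with some element of $D_0$.
\end{dfn}

For ccc posets this is equivalent to the definition in \cite{Mej}. Clearly, a finite union of Fr\'echet-linked sets is Fr\'echet-linked.

Enumerate the clopen subsets of $2^\w$ as $U_0,U_1,\dots$, with $U_0=\emptyset$ and $U_1=\{t:t(0)=0\}$. Put
$$Q_n=\{(U_i,E)\in\IF:i\le n,\ |E|\le n\},$$
and let $\IP_{\alpha,n}$ be the set of $p\in\IP_\alpha$ such that $|\dom(p)|\le n$ and $p|\xi\Vdash p(\xi)\in Q_n$ for all $\xi\in\dom(p)$. Induction on $\alpha$ shows that $\bigcup_n\IP_{\alpha,n}$ is dense in $\IP_\alpha$: first decide a set $Q_n$ containing the last coordinate, then apply the inductive hypothesis.

\begin{lem}\label{Qn}
Each set $Q_n$ is Fr\'echet-linked in $\IF$.
\end{lem}

\begin{proof}
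It suffices to treat the set $\{(U,e):e\in(2^\w\setminus U)^k\}$ for fixed $U$ and $k$. Let $D$ be dense. For each $e$ choose $(U_e,E_e)\in D$ below $(U,e)$. The open sets $(2^\w\setminus U_e)^k$ cover the compact space $(2^\w\setminus U)^k$, so finitely many of them do. If $e'\in(2^\w\setminus U_e)^k$, then $(U_e,E_e\cup e')$ extends both $(U,e')$ and $(U_e,E_e)$.
\end{proof}

\begin{lem}\label{Pn}
Each set $\IP_{\alpha,n}$ is Fr\'echet-linked in $\IP_\alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let $D\subset\IP_\alpha$ be dense.

Suppose that $\alpha=\gamma+1$. We read a missing coordinate as the trivial condition $(\emptyset,\emptyset)\in Q_n$. In $V[H_\gamma]$ the values of the names $r(\gamma)$, where $r\in D$ and $r|\gamma\in H_\gamma$, form a dense subset of $\IF$. By Lemma~\ref{Qn}, for densely many $q\in\IP_\gamma$ there is a finite set $R_q\subset D$ such that $q\le r|\gamma$ for all $r\in R_q$, and $q$ forces that each element of $Q_n$ is compatible with $r(\gamma)$ for some $r\in R_q$. By the inductive hypothesis, there are finitely many such conditions $q_1,\dots,q_l$ such that each element of $\IP_{\gamma,n}$ is compatible with one of them. Given $p\in\IP_{\alpha,n}$, take a common extension of $p|\gamma$ and some $q_i$. Extend it further to force that $p(\gamma)$ is compatible with $r(\gamma)$ for a particular $r\in R_{q_i}$. Then $p$ is compatible with $r$, so $D_0=\bigcup_iR_{q_i}$ works.

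Suppose that $\alpha$ is a limit ordinal. For $\gamma<\alpha$ the set $\{r|\gamma:r\in D\}$ is dense in $\IP_\gamma$. So we can choose ordinals $0=\gamma_0<\dots<\gamma_{n+1}<\alpha$ and finite sets $R_0,\dots,R_n\subset D$ such that
\begin{itemize}
\item each element of $\IP_{\gamma_i,n}$ is compatible with $r|\gamma_i$ for some $r\in R_i$;
\item $\dom(r)\subset\gamma_{i+1}$ for all $r\in R_i$.
\end{itemize}
The domain of any $p\in\IP_{\alpha,n}$ misses one of the $n+1$ intervals $[\gamma_i,\gamma_{i+1})$. For this $i$ find $r\in R_i$ and a common extension $s\in\IP_{\gamma_i}$ of $p|\gamma_i$ and $r|\gamma_i$. Then $s\cup r|[\gamma_i,\gamma_{i+1})\cup p|[\gamma_{i+1},\alpha)$ extends both $p$ and $r$. So $D_0=\bigcup_iR_i$ works.
\end{proof}

We shall apply this property through the next lemma.

\begin{lem}\label{closure}
Let $A$ be a subset of a space $X$, let $x\in\overline A$, and let $p_a\in\IP_{\alpha,n}$ for each $a\in A$. Then some condition forces that $x$ lies in the closure of $\{a\in A:p_a\in\dot H\}$.
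\end{lem}

\begin{proof}
Otherwise, for densely many $r$ there is a neighborhood $O_r\in V$ of $x$ such that $r$ forces $p_a\notin\dot H$ for all $a\in A\cap O_r$. Thus $r$ is incompatible with all these $p_a$. Let $D_0$ be a finite set of such conditions given by Lemma~\ref{Pn}, and pick $a\in A\cap\bigcap_{r\in D_0}O_r$. Then $p_a$ is incompatible with every element of $D_0$, a contradiction.
\end{proof}

\begin{prop}\label{preserve}
Let $A$ be a subset of a space $X$. If some $p\in\IP_\alpha$ forces that $A$ is of type $F_\sigma$ in $X$, then $A$ is of type $F_\sigma$ in $X$.
\end{prop}

\begin{proof}
Choose names $\dot C_k$ for closed sets such that $p\Vdash A=\bigcup_k\dot C_k$. Let $A_{k,n}$ be the set of points $a$ for which some $p_a\le p$ in $\IP_{\alpha,n}$ forces $a\in\dot C_k$. These sets cover $A$, so it suffices to show that $\overline{A_{k,n}}\subset A$. For $x\in\overline{A_{k,n}}$, Lemma~\ref{closure} gives a generic filter $H$ such that $x$ is in the closure of $\{a\in A_{k,n}:p_a\in H\}$. This set is non-empty, so $p\in H$, and it lies in $C_k$. Hence $x\in C_k\subset A$.
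\end{proof}

\section{Generic closed sets and piecewise continuous maps}\label{s3}

In this section $X$ is an arbitrary space. We first show that for maps into the Hilbert cube a single generic closed set detects piecewise continuity.

\begin{lem}\label{detect}
Let $g:X\to K$ be $G_\delta$-measurable. If $\IF$ forces that $g^{-1}(\pi(\dot F))$ is of type $F_\sigma$ in $X$, then $g$ is piecewise continuous.
\end{lem}

\begin{proof}
Choose names $\dot C_n$ for closed subsets of $X$ such that $\Vdash g^{-1}(\pi(\dot F))=\bigcup_n\dot C_n$. For $n,k\in\w$ and a clopen set $U\subset2^\w$ consider the relation
$$R=R_{n,k,U}=\{(x,e)\in X\times(2^\w\setminus U)^k:(U,e)\Vdash x\in\dot C_n\}.$$
We write $\pi(e)$ for the image of the set of entries of $e$. These relations have three properties.
\smallskip

(a) {\em $R$ is closed.} If $(x,e)\in X\times(2^\w\setminus U)^k$ is not in $R$, then some $(U',E')\le(U,e)$ forces $O\cap\dot C_n=\emptyset$ for an open set $O\ni x$ from $V$. For $x'\in O$ and $e'\in(2^\w\setminus U')^k$ the condition $(U',E'\cup e')$ extends $(U,e')$ and forces $x'\notin\dot C_n$. So the neighborhood $O\times(2^\w\setminus U')^k$ of $(x,e)$ misses $R$.
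\smallskip

(b) {\em If $(x,e)\in R$, then $g(x)\in\pi(e)$.} Otherwise the entries of $e$ lie in a clopen set $N$ with $g(x)\notin\pi(N)$. The condition $(U\cup(2^\w\setminus N),e)$ forces $\dot F\subset N$, and hence $g(x)\notin\pi(\dot F)$. But it also forces $x\in\dot C_n$.
\smallskip

(c) {\em For each $x\in X$ there are $n,k,U,e$ with $(x,e)\in R_{n,k,U}$.} Pick $t\in\pi^{-1}(g(x))$. The condition $(\emptyset,\{t\})$ forces $g(x)\in\pi(\dot F)$, so some extension of it forces $x\in\dot C_n$ for some $n$.
\smallskip

For $m\ge1$ fix a finite cover $\mathcal B_m$ of $K$ by closed sets of diameter $<1/m$. Let $L_m$ be the closed set of tuples $e\in(2^\w)^k$ such that distinct points of $\pi(e)$ are at distance $\ge1/m$. For $R=R_{n,k,U}$ and $B\in\mathcal B_m$ put
$$Z=g^{-1}(B)\cap\pr_X\{(x,e)\in R:e\in L_m\}.$$
There are countably many such sets $Z$, and by (c) they cover $X$. A projection along a compact factor is a closed map. So by (a) and the $G_\delta$-measurability of $g$, each $Z$ is of type $F_\sigma$.

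It remains to see that $g|Z$ is continuous. If $x\in Z$, $e\in L_m$ and $(x,e)\in R$, then $\pi(e)\cap B=\{g(x)\}$ by (b) and the choice of $B$. Therefore, for each closed set $S\subset K$,
$$Z\cap g^{-1}(S)=Z\cap\pr_X\{(x,e)\in R:e\in L_m,\ \pi(e)\cap B\cap S\ne\emptyset\},$$
and this set is closed in $Z$.
\end{proof}

To handle a general metrizable range $Y$, we map it generically into $K$. Fix a metric $d\le1$ on $Y$, with the convention $d(y,\emptyset)=1$. Take a $\sigma$-discrete base of $Y$ and repeat each of its discrete families infinitely often. This gives an indexed base $(B_i)_{i\in I}$ with $|I|\le w(Y)+\aleph_0$ and a partition $I=\bigcup_{m\in\w}I_m$ such that
\begin{itemize}
\item for each $m$ the sets $B_i$, $i\in I_m$, are pairwise disjoint;
\item each member of the base has an index in $I_m$ for infinitely many $m$.
\end{itemize}
For a function $c:I\to2$ define $\varphi_c:Y\to K$ by
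$$\varphi_c(y)(m)=\begin{cases}c(i)\cdot d(y,Y\setminus B_i)&\mbox{if $y\in B_i$ and $i\in I_m$,}\\0&\mbox{if there is no such $i$.}\end{cases}$$
Every coordinate of $\varphi_c$ is $1$-Lipschitz. So $\varphi_c$ is continuous, also when $c$ belongs to a forcing extension.

Let $\iota:I\to\gamma$ be an injection into an ordinal, and let $\mathbf 0\in2^\w$ be the zero sequence. In an extension by $\IP_\gamma$ we put $\psi_\iota=\varphi_c$, where $c(i)=1$ if and only if $\mathbf 0\in F_{\iota(i)}$. The conditions $w_0=(U_1,\emptyset)$ and $w_1=(\emptyset,\{\mathbf 0\})$ belong to $Q_1$. Placed at the coordinate $\iota(i)$, they force $c(i)=0$ and $c(i)=1$, respectively.

\begin{lem}\label{range}
Let $f:X\to Y$ be a map. If some $p\in\IP_\gamma$ forces that $\dot\psi_\iota\circ f$ is piecewise continuous, then $f$ is piecewise continuous.
\end{lem}

\begin{proof}
Let $p$ force that $(\dot C_k)_{k\in\w}$ is a closed cover of $X$ and that $\dot\psi_\iota\circ f$ is continuous on each $\dot C_k$. Fix $k,n\in\w$, and let $A$ be the set of points $a\in X$ for which some $p_a\le p$ in $\IP_{\gamma,n}$ forces $a\in\dot C_k$. These countably many sets $A$ cover $X$, so it suffices to show that $f|\overline A$ is continuous. We first prove the following.
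\begin{itemize}
\item[$(*)$] If $x\in\overline A$ and $B\ni f(x)$ is a member of the base, then $x$ has an open neighborhood $O$ with $f(O\cap A)\subset B$.
\end{itemize}

Assume instead that $x$ is in the closure of $A\setminus f^{-1}(B)$. Choose $n+1$ numbers $m$ such that $B$ has an index in $I_m$. Each set $\dom(p_a)$ misses $\iota(I_m)$ for at least one of them. Hence, for one of these numbers $m$, the point $x$ is in the closure of
$$A'=\{a\in A\setminus f^{-1}(B):\dom(p_a)\cap\iota(I_m)=\emptyset\}.$$
Let $i\in I_m$ be such that $B_i=B$. For $a\in A'$, extend $p_a$ to $p'_a\in\IP_{\gamma,n+2}$ as follows. Place $w_1$ at $\iota(i)$. If $f(a)\in B_{i'}$ for some $i'\in I_m$, then $i'\ne i$, and we also place $w_0$ at $\iota(i')$. The condition $p'_a$ forces
$$a\in\dot C_k,\qquad\dot\psi_\iota(f(a))(m)=0,\qquad\dot\psi_\iota(f(x))(m)=d(f(x),Y\setminus B)>0.$$
By Lemma~\ref{closure}, for some generic $H$ the point $x$ is in the closure of $\{a\in A':p_a'\in H\}$. Then $p\in H$, $x\in C_k$, and $\psi_\iota\circ f|C_k$ is discontinuous at $x$. This contradiction proves $(*)$.

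Let $x,B,O$ be as in $(*)$. Applying $(*)$ at a point $x'\in O\cap\overline A$, we see that $f(x')\in\overline{f(O\cap A)}\subset\overline B$. Since $Y$ is regular, $f|\overline A$ is continuous at $x$.
\end{proof}

The two lemmas combine to give the theorem on which our consistency results depend.

\begin{thm}\label{key}
Let $f:X\to Y$ be a map into a metrizable space, and let $\iota:I\to\gamma$ be as above. If $\alpha>\gamma$ and some $p\in\IP_\gamma$ forces in $\IP_\alpha$ that $\dot\psi_\iota\circ f$ is $G_\delta$-measurable, then $f$ is piecewise continuous.
\end{thm}

\begin{proof}
Let $H_\gamma\ni p$ be generic for $\IP_\gamma$. The map $g=\psi_\iota\circ f$ belongs to $V[H_\gamma]$, and it is $G_\delta$-measurable in every extension of $V[H_\gamma]$ by the rest of the iteration. By Proposition~\ref{preserve} applied in $V[H_\gamma]$, the map $g$ is $G_\delta$-measurable in $V[H_\gamma]$. By the same proposition applied in $V[H_{\gamma+1}]$, the set $g^{-1}(\pi(F_\gamma))$ is of type $F_\sigma$ in $V[H_{\gamma+1}]$, whichever generic filter is used at stage $\gamma$. So Lemma~\ref{detect} shows that $g$ is piecewise continuous in $V[H_\gamma]$. Now apply Lemma~\ref{range}.
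\end{proof}

\section{Maps on spaces of bounded weight}\label{s4}

For spaces of bounded weight, a counterexample in the final model would reflect to an intermediate one. Theorem~\ref{main1}(1) is the case $\mu=\w$ of the following result.

\begin{thm}\label{bounded}
Let $\mu$ be an infinite cardinal and $\kappa=(2^\mu)^+$. Then $\IP_\kappa$ forces that each $G_\delta$-measurable map from a space of weight $\le\mu$ to a metrizable space is piecewise continuous.
\end{thm}

\begin{proof}
Let $H\subset\IP_\kappa$ be generic. For $\beta<\kappa$ we have $|\IP_\beta|\le2^\mu$ in $V$, so $V[H_\beta]$ contains fewer than $\kappa$ subsets of $\w\times\mu$. By the ccc, if $\alpha\le\kappa$ has cofinality $>\mu$, then each subset of $\w\times\mu$ in $V[H_\alpha]$ belongs to $V[H_\beta]$ for some $\beta<\alpha$. In particular, $2^\mu\le\kappa$ in $V[H]$.

Suppose that in $V[H]$ the map $f:X\to(Y,d)$ is $G_\delta$-measurable but not piecewise continuous, and that $X$ has a base $(O_\xi)_{\xi<\mu}$. As $|X|\le2^\mu$, we may assume that $X\subset\kappa$. Put $\rho(x,x')=d(f(x),f(x'))$.

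For $x,x'<\kappa$ choose in $V$ nice names for the truth value of $x\in X$, for the set $\{\xi:x\in O_\xi\}$, and for the real $\rho(x,x')$ (taken to be $0$ if undefined). Each is a $\IP_\beta$-name for some $\beta<\kappa$. So for all $\alpha$ in a club $C\subset\kappa$ the set $X\cap\alpha$, the sequence $(O_\xi\cap\alpha)_{\xi<\mu}$ and the restriction of $\rho$ to $X\cap\alpha$ belong to $V[H_\alpha]$. For such $\alpha$ we regard $f_\alpha=f|X\cap\alpha$ as an element of $V[H_\alpha]$, replacing its image by the isometric copy obtained from the pseudometric $\rho$.

A set $s\subset\w\times\mu$ codes the closed sets $C_n^s=X\setminus\bigcup\{O_\xi:(n,\xi)\in s\}$. Since $f$ is not piecewise continuous, there is $W_s\subset X$ of size $\le\mu$ such that either $W_s\not\subset\bigcup_nC_n^s$, or $f|W_s\cap C^s_n$ is discontinuous for some $n$. Choose $\alpha\in C$ of cofinality $\mu^+$ such that $W_s\subset\alpha$ whenever $s\in V[H_\beta]$ and $\beta<\alpha$. Every sequence of closed subsets of $X\cap\alpha$ in $V[H_\alpha]$ has the form $(C_n^s\cap\alpha)_{n\in\w}$ for such an $s$. Hence $f_\alpha$ is not piecewise continuous in $V[H_\alpha]$.

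On the other hand, $V[H]$ is an extension of $V[H_\alpha]$ by $\IP_\kappa$ as computed in $V[H_\alpha]$. The image of $f_\alpha$ has size $<\kappa$, so its index set $I$ admits an injection $\iota\in V[H_\alpha]$ into some $\gamma<\kappa$. In $V[H]$ the map $\psi_\iota\circ f_\alpha$ is $G_\delta$-measurable, because $f$ is $G_\delta$-measurable and $\psi_\iota$ is continuous. Some condition $p$ forces this over $V[H_\alpha]$, and after increasing $\gamma$ we have $p\in\IP_\gamma$. By Theorem~\ref{key}, $f_\alpha$ is piecewise continuous in $V[H_\alpha]$, a contradiction.
\end{proof}

Starting from the Continuum Hypothesis and $\mu=\w$, we get a model with $\cc=\aleph_2$. Together with \cite[Example 9.3]{BB}, the theorem gives

\begin{cor}
The statement ``each $G_\delta$-measurable function $f:X\to\IR$ with $X\subset\IR$ is piecewise continuous'' is independent of ZFC. The same holds with ``countably continuous'' in place of ``piecewise continuous''.
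\end{cor}

\section{Maps on spaces of small character}\label{s5}

An uncountable regular cardinal $\kappa$ is {\em $\lambda$-compact}, where $\lambda\ge\kappa$, if there is a fine $\kappa$-complete ultrafilter on $[\lambda]^{<\kappa}$. A measurable cardinal $\kappa$ is $\kappa$-compact, and a strongly compact one is $\lambda$-compact for all $\lambda\ge\kappa$. So the next theorem yields parts (2) and (3) of Theorem~\ref{main1}.

\begin{thm}\label{compact}
If $\kappa$ is $\lambda$-compact, then $\IP_\kappa$ forces that $\cc=\kappa$ and that each $G_\delta$-measurable map from a space of character $<\kappa$ to a metrizable space of weight $\le\lambda$ is piecewise continuous.
\end{thm}

\begin{proof}
The poset $\IP_\kappa$ is ccc, has size $\kappa=\kappa^\w$, and adds new reals at cofinally many stages. So it forces $\cc=\kappa$.

Let $j:V\to M$ be the ultrapower embedding given by a fine $\kappa$-complete ultrafilter on $[\lambda]^{<\kappa}$. Its critical point is $\kappa$, and $M$ is closed under countable sequences. The identity function represents a set $s\in M$ with $j[\lambda]\subset s\subset j(\lambda)$ and $\otp(s)<j(\kappa)$. Nice names for reals in a ccc poset are countable. It follows by induction on the length that $M$ computes our iterations correctly, so $j(\IP_\kappa)=\IP_{j(\kappa)}$.

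Let $H_\kappa\subset\IP_\kappa$ be generic, and extend it to a $V$-generic filter $H\subset\IP_{j(\kappa)}$. Since $j$ is the identity on $\IP_\kappa$, it lifts to an elementary embedding $j:V[H_\kappa]\to M[H]$. The models $M[H]$ and $V[H]$ have the same reals.

Let $f:X\to Y$ be a map in $V[H_\kappa]$ as in the statement. Fix an indexed base $(B_i)_{i\in I}$ of $Y$ as in Section~\ref{s3}, with $I\subset\lambda$. If $\mathcal N$ is a base at a point $x\in X$ with $|\mathcal N|<\kappa$, then $j(\mathcal N)=\{j(O):O\in\mathcal N\}$ is a base at $j(x)$. Therefore the map $j|X:X\to j(X)$ is continuous in $V[H]$.

Put $\iota'(i)=\kappa+\otp(s\cap i)$ for $i\in s$, and $\iota(i)=\iota'(j(i))$ for $i\in I$. Then $\iota'\in M$, and $\iota\in V[H_\kappa]$ is an injection into a bounded subset of $[\kappa,j(\kappa))$. We form $\psi_\iota:Y\to K$ from the generic closed sets at these coordinates. In $M[H]$ define $c':j(I)\to2$ by
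$$c'(i)=1\iff i\in s\mbox{ and }\mathbf 0\in F_{\iota'(i)}.$$
Let $\varphi_{c'}:j(Y)\to K$ be the continuous map built from $c'$ and the $j$-images of the metric and the indexed base. Since $j$ is elementary and fixes each real, $\varphi_{c'}(j(y))=\psi_\iota(y)$ for all $y\in Y$. Thus
$$\psi_\iota\circ f=\varphi_{c'}\circ j(f)\circ(j|X).$$

By elementarity, $\varphi_{c'}\circ j(f)$ is $G_\delta$-measurable in $M[H]$. Every closed subset of $K$ in $V[H]$ belongs to $M[H]$, and $j|X$ is continuous. So $\psi_\iota\circ f$ is $G_\delta$-measurable in $V[H]$. Some condition of the iteration over $[\kappa,j(\kappa))$ forces this over $V[H_\kappa]$. Its domain and the range of $\iota$ are bounded in $j(\kappa)$, so Theorem~\ref{key}, applied in $V[H_\kappa]$, shows that $f$ is piecewise continuous there.
\end{proof}

\section{The necessity of large cardinals}\label{s6}

In this section we prove Theorem~\ref{main2} by two separate constructions. The first exploits the failure of a form of Chang's Conjecture.

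Let $\theta$ be a sufficiently large regular cardinal. For a countable model $N\prec\mathcal H(\theta)$ and a set $A\subset\w_1$ put
$$N[A]=\{h(A):h\in N\mbox{ is a function with domain }\Pow(\w_1)\}.$$
This is a countable elementary submodel of $\mathcal H(\theta)$ containing $N\cup\{A\}$. Recall that $N\cap\w_1$ is a countable limit ordinal.

\begin{lem}\label{maximal}
Assume that $0^\sharp$ does not exist. Then each countable $N_0\prec\mathcal H(\theta)$ is contained in a countable $N\prec\mathcal H(\theta)$ such that the ordinal $N\cap\w_1$ belongs to $N[A]$ for every $A\in\Pow(\w_1)\setminus N$.
\end{lem}

\begin{proof}
Otherwise we can build a continuous increasing chain $(N_\xi)_{\xi<\w_1}$ with $N_{\xi+1}=N_\xi[A_\xi]$, $A_\xi\notin N_\xi$, and $N_\xi\cap\w_1=N_0\cap\w_1$ for all $\xi$. Its union $N^*$ contains uncountably many subsets of $\w_1$, and hence uncountably many ordinals. The inverse of the transitive collapse of $N^*\cap L_\theta$ is an elementary embedding $L_\gamma\to L_\theta$ with $\gamma\ge\w_1$ and with countable critical point $N_0\cap\w_1$. By Kunen's theorem \cite[18.27]{Jech}, an elementary embedding $L_\gamma\to L_\theta$ with critical point below $|\gamma|$ yields $0^\sharp$.
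\end{proof}

\begin{thm}\label{sharp}
If $0^\sharp$ does not exist, then there is a $G_\delta$-measurable map from a metrizable space to the discrete space $\w_1$ which is not countably continuous.
\end{thm}

\begin{proof}
For each countable limit ordinal $\eta$ fix an increasing cofinal sequence $\ell_\eta:\w\to\eta$. Let $D$ be the discrete space of quadruples $(A,\varepsilon,h,\gamma)$ with $A\subset\w_1$, $\varepsilon\in2$, $h:\Pow(\w_1)\to\w_1$ and $\gamma<\w_1$. Let $X\subset D^\w$ consist of the sequences $x=(A_n,\varepsilon_n,h_n,\gamma_n)_{n\in\w}$ such that the ordinal $\eta=\sup_n\gamma_n$ is a limit ordinal and
\begin{itemize}
\item[(i)] $\gamma_n=\ell_\eta(n)$ for all $n$;
\item[(ii)] $\varepsilon_n=1$ if and only if $\eta\in A_n$;
\item[(iii)] for each $A\subset\w_1$ there is $n$ such that $A_n=A$ or $h_n(A)=\eta$.
\end{itemize}
Put $f(x)=\eta$. By (i), the fibers of $f$ are closed in $X$. By (ii) and (iii), for every $A\subset\w_1$,
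$$f^{-1}(A)=\bigcup_{n\in\w}\{x\in X:A_n=A,\ \varepsilon_n=1\}\cup\bigcup_{n\in\w}\{x\in X:h_n(A)=f(x)\in A\}.$$
The sets in the first union are clopen. Those in the second are closed, since $h_n(A)$ is a locally constant function of $x$ and the fibers of $f$ are closed. So $f$ is $G_\delta$-measurable.

Suppose that $X=\bigcup_kX_k$ and that each $f|X_k$ is continuous. Take a model $N$ as in Lemma~\ref{maximal} which contains $f$ and the sequence $(X_k)_{k\in\w}$, and let $\eta=N\cap\w_1$. Let $(A_n)$ enumerate $N\cap\Pow(\w_1)$, and let $(h_n)$ enumerate the functions $\Pow(\w_1)\to\w_1$ that belong to $N$. Define $\gamma_n$ and $\varepsilon_n$ by (i) and (ii). The choice of $N$ gives (iii), so we obtain a point $x\in X$ with $f(x)=\eta$. All coordinates of $x$ belong to $N$.

Let $x\in X_k$. By continuity, for some $n$ the ordinal $\eta$ is the only value of $f$ on $\{x'\in X_k:x'|n=x|n\}$. This defines $\eta$ from parameters in $N$. So $\eta\in N\cap\w_1=\eta$, a contradiction.
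\end{proof}

\begin{rem}\label{fleissner}
Fleissner's axiom \cite{Fl79} says that each point-finite analytic-additive family in a metrizable space is $\sigma$-discretely decomposable. He proved its consistency from a supercompact cardinal. The fibers of the map in Theorem~\ref{sharp} form a disjoint family all of whose subunions are of type $F_\sigma$. This family is not $\sigma$-discretely decomposable, since otherwise the map would be countably continuous. So the axiom implies that $0^\sharp$ exists.
\end{rem}

The second construction takes place at a singular cardinal. Until the end of the proof of Theorem~\ref{singular} we assume that
$$\mbox{$\kappa$ is a singular strong limit cardinal of cofinality $\w$, \ $2^\kappa=\kappa^+$, \ and $\square_\kappa$ holds.}$$
The last assumption provides clubs $C_\eta\subset\eta$, for limit $\eta<\kappa^+$, such that $|C_\eta|<\kappa$ and $C_\beta=C_\eta\cap\beta$ for every limit point $\beta<\eta$ of $C_\eta$. Fix regular uncountable cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$. The next lemma is a standard consequence of $\square_\kappa$ (compare \cite{CFM}); we include its short proof.

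\begin{lem}\label{free}
There is a $<^*$-increasing sequence $(b_\alpha)_{\alpha<\kappa^+}$ in $\prod_n\kappa_n$ with the following property. For each $\eta<\kappa^+$ there is $h_\eta:\eta\to\w$ such that $b_\alpha(n)<b_\beta(n)$ whenever $\alpha<\beta<\eta$ and $n\ge\max\{h_\eta(\alpha),h_\eta(\beta)\}$.
\end{lem}

\begin{proof}
Put $b_0=0$ and $b_{\alpha+1}=b_\alpha+1$. For limit $\eta$ put $b_\eta(n)=\sup\{b_\alpha(n)+1:\alpha\in C_\eta\}$ if $|C_\eta|<\kappa_n$, and $b_\eta(n)=0$ otherwise. This sequence is $<^*$-increasing.

Call a set $A\subset\kappa^+$ {\em free} if it carries a function $h_A:A\to\w$ as in the statement. Countable sets are free, and adding a point to a free set keeps it free. We prove by induction that each $\eta<\kappa^+$ is free; only the limit case needs an argument.

A limit ordinal $\eta$ has a free closed cofinal subset $A$ containing $0$. This is clear if $\eta$ has countable cofinality. Otherwise add $0$ to the set of limit points of $C_\eta$ below $\eta$. The latter set is free: if $|C_\eta|<\kappa_n$ and $\alpha<\beta$ are two of its points, then $\alpha\in C_\beta\subset C_\eta$, so $b_\alpha(n)<b_\beta(n)$.

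For $\alpha<\eta$ let $\alpha_-\le\alpha<\alpha_+$ be consecutive points of $A$. Choose $h_\eta(\alpha)$ greater than $h_A(\alpha_-)$, $h_A(\alpha_+)$ and $h_{\alpha_+}(\alpha)$, and so large that $b_{\alpha_-}(n)\le b_\alpha(n)<b_{\alpha_+}(n)$ for all $n\ge h_\eta(\alpha)$. Let $\alpha<\beta<\eta$ and $n\ge\max\{h_\eta(\alpha),h_\eta(\beta)\}$. If $\alpha_+=\beta_+$, then $b_\alpha(n)<b_\beta(n)$ by the choice of $h_{\alpha_+}$. Otherwise $\alpha_+\le\beta_-$, and $b_\alpha(n)<b_{\alpha_+}(n)\le b_{\beta_-}(n)\le b_\beta(n)$.
\end{proof}

Consider the products of discrete spaces $Y=\kappa^\w$ and $Z=\prod_n\Pow(\kappa_n)$. Both are completely metrizable of weight $\kappa$, and $|Y|=\kappa^+$. Let $d$ be the usual complete metric on $Y$, and let $(E_\beta)_{\beta<\kappa^+}$ enumerate the non-empty closed subsets of $Y$. We now show that a point of $Z$ can record which of $\kappa$ many closed sets contain a point $y$, while hiding $y$ from countably many continuous maps.

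\begin{lem}\label{hide}
Let $\alpha<\kappa^+$, and let $g_k:D_k\to Y$, $k\in\w$, be continuous maps on subsets $D_k\subset Z$. Then there are $a\in Z$ and $y\in Y$ such that
\begin{enumerate}
\item for each $\beta<\alpha$, we have $y\in E_\beta$ if and only if $b_\beta(n)\in a(n)$ for almost all $n$;
\item $g_k(a)\ne y$ whenever $a\in D_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $S_n=\{\beta<\alpha:h_\alpha(\beta)\le n\}$ increase and cover $\alpha$. The function $\beta\mapsto b_\beta(n)$ is injective on $S_n$, so $|S_n|\le\kappa_n$. For $y\in Y$ put
$$[y]_n=\{y'\in Y:y'|n=y|n\mbox{ and }d(y',E_\beta)=d(y,E_\beta)\mbox{ for all }\beta\in S_n\}.$$
For fixed $n$ these sets partition $Y$ into at most $\kappa\cdot2^{\kappa_n}=\kappa$ closed classes. Call $y$ {\em typical} if $|[y]_n|=\kappa^+$ for all $n$. At most $\kappa$ points are not typical. So typical points exist, and each class of a typical point contains $\kappa^+$ typical points.

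We construct typical points $y_k$, numbers $n_0<n_1<\cdots$, and sequences $s_k\in\prod_{n<n_k}\Pow(\kappa_n)$. Start with any typical $y_0$, with $n_0=0$ and $s_0=\emptyset$. Given $y_k$, $n_k$ and $s_k$, let $T_k$ be the set of all $a\in Z$ such that $a|n_k=s_k$ and
$$b_\beta(n)\in a(n)\iff y_k\in E_\beta\qquad\mbox{for all $n\ge n_k$ and $\beta\in S_{n_k}$.}$$
This set is closed. It is non-empty because $\beta\mapsto b_\beta(n)$ is injective on $S_{n_k}$ for $n\ge n_k$. Pick $a^k\in T_k$, taking it in $D_k$ if possible.

If $T_k\cap D_k=\emptyset$, put $y_{k+1}=y_k$ and $n_{k+1}=n_k+1$. Otherwise choose a typical point $y_{k+1}\in[y_k]_{n_k}$ different from $g_k(a^k)$. By the continuity of $g_k$, there is $n_{k+1}>n_k$ such that
$$g_k(a)|n_{k+1}\ne y_{k+1}|n_{k+1}\qquad\mbox{for all $a\in D_k$ with $a|n_{k+1}=a^k|n_{k+1}$.}$$
In both cases put $s_{k+1}=a^k|n_{k+1}$. The points $y_k$ and $y_{k+1}$ lie in the same sets $E_\beta$, $\beta\in S_{n_k}$. Hence $T_{k+1}\subset T_k$.

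By completeness, there are $a\in\bigcap_kT_k$ and $y\in\bigcap_k[y_k]_{n_k}$. If $\beta\in S_{n_k}$ and $n\ge n_k$, then the three statements $b_\beta(n)\in a(n)$, $y_k\in E_\beta$ and $y\in E_\beta$ are equivalent. This gives (1). If $a\in D_k$, then $T_k\cap D_k\ne\emptyset$, and so $g_k(a)|n_{k+1}\ne y_{k+1}|n_{k+1}=y|n_{k+1}$. This gives (2).
\end{proof}

\begin{thm}\label{singular}
Let $\kappa$ be a singular strong limit cardinal of cofinality $\w$ such that $2^\kappa=\kappa^+$ and $\square_\kappa$ holds. Then there is a $G_\delta$-measurable map between metrizable spaces of weight $\le\kappa$ which is not countably continuous.
\end{thm}

\begin{proof}
Let $W=(\prod_n\kappa_n)\times Z$, where each $\kappa_n$ is discrete. The space $W$ has weight $\kappa$, so there are only $2^\kappa=\kappa^+$ continuous maps from $G_\delta$-subsets of $W$ to $Y$. Enumerate all sequences of such maps as $(g^\alpha_k)_{k\in\w}$, $\alpha<\kappa^+$. For each $\alpha$, apply Lemma~\ref{hide} to the partial maps $g_k^\alpha(b_\alpha,\cdot)$, obtaining $a_\alpha\in Z$ and $y_\alpha\in Y$. Put
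$$x_\alpha=(b_\alpha,a_\alpha),\qquad X=\{x_\alpha:\alpha<\kappa^+\},\qquad f(x_\alpha)=y_\alpha.$$

A continuous map from a subset of $W$ to the complete space $Y$ extends continuously to a $G_\delta$-set \cite[\S4.3]{En}. So if $f$ were countably continuous, then for some $\alpha$ its graph would be covered by the graphs of the maps $g_k^\alpha$. This is impossible, because $g^\alpha_k(x_\alpha)\ne y_\alpha$ whenever the left side is defined.

It remains to show that each set $f^{-1}(E_\beta)$ is of type $F_\sigma$ in $X$. Since $b_\beta<^*b_\alpha$ exactly when $\beta<\alpha$, Lemma~\ref{hide}(1) shows that its part $\{x_\alpha:\alpha>\beta,\ y_\alpha\in E_\beta\}$ equals the $F_\sigma$-set
$$\bigcup_{m\in\w}\bigcap_{n\ge m}\{(b,a)\in X:b_\beta(n)<b(n)\mbox{ and }b_\beta(n)\in a(n)\}.$$
The remaining part is covered by the sets $\{x_\alpha:\alpha\le\beta,\ h_{\beta+1}(\alpha)\le n\}$, $n\in\w$. The points of the $n$-th set have pairwise distinct coordinates $b_\alpha(n)$, so this set is closed and discrete in $W$. Hence the remaining part is of type $F_\sigma$ too.
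\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Part (1) is Theorem~\ref{sharp}. If there is no inner model with a measurable cardinal, then $2^\kappa=\kappa^+$ and $\square_\kappa$ hold at every singular strong limit cardinal $\kappa$. This is a well-known consequence of the Dodd--Jensen covering lemma \cite{DJ} and of the square principle in the core model \cite{Welch}; compare \cite{Fl82}. So part (2) follows from Theorem~\ref{singular} with $\kappa=\beth_\w$.
\end{proof}

\section{Characterizing piecewise continuity}\label{s7}

The results of Sections~\ref{s3}--\ref{s5} can be summarized as follows.

\begin{thm}\label{char}
For a map $f:X\to Y$ from a space $X$ to a metrizable space $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ is piecewise continuous;
\item $f$ is $G_\delta$-measurable in every ccc forcing extension.
\end{enumerate}
In the models of Theorems~\ref{bounded} and \ref{compact}, for $X$ and $Y$ as in those theorems, they are also equivalent to
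\begin{enumerate}
\item[(3)] $f$ is $G_\delta$-measurable.
\end{enumerate}
\end{thm}

\begin{proof}
Piecewise continuity is preserved by forcing, so (1) implies (2). For the converse apply Theorem~\ref{key} with $\gamma=|I|$, $\alpha=\gamma+1$ and the trivial condition. The last assertion restates Theorems~\ref{bounded} and \ref{compact}.
\end{proof}

In particular, the application of the Jayne--Rogers theorem to dimension extends to arbitrary metrizable spaces.

\begin{cor}
In the model of Theorem~\ref{main1}(3), let $f:X\to Y$ be a bijection between metrizable spaces such that $f$ and $f^{-1}$ are $G_\delta$-measurable. Then $\dim X=\dim Y$. For separable spaces the same holds in the model of Theorem~\ref{main1}(1).
\end{cor}

\begin{proof}
Take closed covers $(X_n)$ of $X$ and $(Y_m)$ of $Y$ such that all maps $f|X_n$ and $f^{-1}|Y_m$ are continuous. Then $f$ maps the closed set $X_n\cap f^{-1}(Y_m)$ homeomorphically onto the closed set $f(X_n)\cap Y_m$. Now apply the countable closed sum theorem.
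\end{proof}

\section{Some examples}\label{s8}

In the theorems of \cite{BB}, \cite{KMS} and \cite{Med} the range may be any regular space. No such extension of Theorem~\ref{main1} is possible.

\begin{ex}
There is in ZFC a $G_\delta$-measurable map from a subspace of $\IR$ to the Sorgenfrey line which is not countably continuous.
\end{ex}

\begin{proof}
Let $X\subset\IR$ be an uncountable $\lambda$-set, that is, a set in which every countable subset is of type $G_\delta$. Such sets exist in ZFC \cite[\S5]{Mil84}. Let $f$ be the inclusion of $X$ into the Sorgenfrey line. A Sorgenfrey-closed set is obtained from its Euclidean closure by removing countably many points, so its trace on $X$ is of type $F_\sigma$. No uncountable subspace of the Sorgenfrey line is second countable, so $f$ is discontinuous on every uncountable set.
\end{proof}

The restriction on the character is also needed, even for perfectly paracompact domains.

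\begin{ex}
Balogh \cite{Bal} constructed in ZFC a paracompact space $X$ which is not $\sigma$-discrete and in which every subset is of type $G_\delta$. A bijection from $X$ to a discrete space is $G_\delta$-measurable but not countably continuous.
\end{ex}

The separable counterexample of \cite{BB} uses a $\bb$-Lusin set of size $\ge\bb$, and it is observed there that Laver's model has no such set. The next example applies to that model as well. It shows that the conclusion of Theorem~\ref{main1}(1) implies $\bb<\dd$, so the value $\cc=\aleph_2$ obtained in Section~\ref{s4} is the least possible.

\begin{ex}
If $\bb=\dd$, then there is a $G_\delta$-measurable real function on a subset of $\IR$ which is not piecewise continuous.
\end{ex}

\begin{proof}
Give $T=\w^{<\w}\cup\w^\w$ the topology generated by the sets $[s]=\{z\in T:s\subset z\}$, $s\in\w^{<\w}$, and their complements. This space is compact, metrizable and zero-dimensional, so it embeds into $\IR$.

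As $\bb=\dd$, there are functions $h_\alpha:\w^{<\w}\to\w$, $\alpha<\bb$, such that each $h:\w^{<\w}\to\w$ is dominated by $h_\alpha$ outside a finite set for all sufficiently large $\alpha$. Define $x_\alpha\in\w^\w$ recursively by $x_\alpha(n)=h_\alpha(x_\alpha|n)+1$. The set $L=\{x_\alpha:\alpha<\bb\}$ is unbounded. Let $X=\w^{<\w}\cup L$, and define $f:X\to T$ by $f(s\concat n)=s$ for finite $s$, and $f(x)=x$ for $x\in L\cup\{\emptyset\}$.

If $f$ were piecewise continuous, then its set of fixed points, and hence $L$, would be of type $F_\sigma$ in $X$. But a closed subset of $X$ contained in $L$ has compact closure in $\w^\w$. So $L$ would be bounded, which it is not.

Now let $F\subset T$ be closed. Choose $h$ so that $[s\concat n]\cap F=\emptyset$ whenever $s\in\w^{<\w}\setminus F$ and $n>h(s)$. The sets
$$S_m=\{z\in X:|z|>m\mbox{ and }z|n\in F\mbox{ whenever }m\le n<|z|\}$$
are locally closed in $X$ and lie in $f^{-1}(F)$. By the choice of $h$, for all large $\alpha$ with $x_\alpha\in F$ we have $x_\alpha\in\bigcup_mS_m$. So the rest of $f^{-1}(F)$ consists of countably many finite sequences and fewer than $\bb$ points of $F\cap L$. The latter points lie in a $\sigma$-compact subset of $F\cap\w^\w$, whose trace on $X$ is contained in $f^{-1}(F)$. Thus $f^{-1}(F)$ is of type $F_\sigma$ in $X$.
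\end{proof}

Our upper and lower bounds on consistency strength do not match, which leaves two questions.

\begin{question}
What is the exact consistency strength of the statement that all $G_\delta$-measurable maps between metrizable spaces are piecewise continuous?
\end{question}

\begin{question}
By Theorem~\ref{main1}(2), a measurable cardinal suffices to make all $G_\delta$-measurable real functions on metrizable spaces piecewise continuous. Are large cardinals necessary for this?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bal} Z.~Balogh, {\em There is a paracompact Q-set space in ZFC}, Proc. Amer. Math. Soc. {\bf 126} (1998), 1827--1833.

\bibitem{BB} T.~Banakh, B.~Bokalo, {\em On scatteredly continuous maps between topological spaces}, Topology Appl. {\bf 157} (2010), 108--122; arXiv:0801.2131.

\bibitem{BCM} J.~Brendle, M.~A.~Cardona, D.~A.~Mej\'\i a, {\em Filter-linkedness and its effect on preservation of cardinal characteristics}, arXiv:1809.05004.

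\bibitem{CFM} J.~Cummings, M.~Foreman, M.~Magidor, {\em Squares, scales and stationary reflection}, J. Math. Log. {\bf 1} (2001), 35--98.

\bibitem{DJ} A.~Dodd, R.~Jensen, {\em The covering lemma for $K$}, Ann. Math. Logic {\bf 22} (1982), 1--30.

\bibitem{DTW} A.~Dow, F.~D.~Tall, W.~Weiss, {\em New proofs of the consistency of the normal Moore space conjecture I}, Topology Appl. {\bf 37} (1990), 33--51.

\bibitem{En} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{Fl79} W.~G.~Fleissner, {\em An axiom for nonseparable Borel theory}, Trans. Amer. Math. Soc. {\bf 251} (1979), 309--328.

\bibitem{Fl82} W.~G.~Fleissner, {\em If all normal Moore spaces are metrizable, then there is an inner model with a measurable cardinal}, Trans. Amer. Math. Soc. {\bf 273} (1982), 365--373.

\bibitem{GKN} V.~Gregoriades, T.~Kihara, K.~M.~Ng, {\em Turing degrees in Polish spaces and decomposability of Borel functions}, arXiv:1410.1052.

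\bibitem{JR} J.~E.~Jayne, C.~A.~Rogers, {\em First level Borel functions and isomorphisms}, J. Math. Pures Appl. {\bf 61} (1982), 177--205.

\bibitem{Jech} T.~Jech, {\em Set Theory}, third edition, Springer, Berlin, 2003.

\bibitem{KMS} M.~Ka\v cena, L.~Motto Ros, B.~Semmes, {\em Some observations on ``A new proof of a theorem of Jayne and Rogers''}, Real Anal. Exchange {\bf 38} (2012/13), 121--132.

\bibitem{Kih} T.~Kihara, {\em Decomposing Borel functions using the Shore--Slaman join theorem}, Fund. Math. {\bf 230} (2015), 1--13.

\bibitem{Med} S.~Medvedev, {\em On the Jayne--Rogers theorem}, arXiv:1706.03624.

\bibitem{Mej} D.~A.~Mej\'\i a, {\em Matrix iterations with vertical support restrictions}, arXiv:1803.05102.

\bibitem{Mil81} A.~W.~Miller, {\em Some properties of measure and category}, Trans. Amer. Math. Soc. {\bf 266} (1981), 93--114.

\bibitem{Mil84} A.~W.~Miller, {\em Special subsets of the real line}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 201--233.

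\bibitem{Ny} P.~J.~Nyikos, {\em A provisional solution to the normal Moore space problem}, Proc. Amer. Math. Soc. {\bf 78} (1980), 429--435.

\bibitem{SS} R.~A.~Shore, T.~A.~Slaman, {\em Defining the Turing jump}, Math. Res. Lett. {\bf 6} (1999), 711--722.

\bibitem{Sol} S.~Solecki, {\em Decomposing Borel sets and functions and the structure of Baire class 1 functions}, J. Amer. Math. Soc. {\bf 11} (1998), 521--550.

\bibitem{Vino} V.~A.~Vinokurov, {\em Strong regularizability of discontinuous functions}, Dokl. Akad. Nauk SSSR {\bf 281} (1985), 265--269.

\bibitem{Welch} P.~D.~Welch, {\em Combinatorial principles in the core model}, D.Phil. thesis, Oxford, 1979.

\end{thebibliography}

\end{document}
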